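\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}

\title{The maximum range of a planar martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A player steers a walk on $\Zb^2$ by choosing the axis of each step, and a fair coin chooses the direction.
We show that the largest expected number of sites that the player can visit in $n$ steps is of order $n/\log n$, which answers a question of Benjamini, Kozma, and Schapira (2011).
The upper bound holds for every planar martingale of variance $n$.
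\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Consider a walk $X_0,X_1,\ldots$ on $\Zb^2$ that starts at the origin and is steered by a player.
Before each step the player looks at the past and selects an axis $i\in\{1,2\}$.
The walk then moves by $e_i$ or $-e_i$ according to a fair coin.
A \emph{strategy} is a rule, possibly randomized, for selecting the axes.
The \emph{range} at time $n$ is $R_n:=\{X_0,\ldots,X_n\}$.

Selecting the axis uniformly at random gives simple random walk.
Dvoretzky and Erd\H{o}s~\cite{DE51} showed that in this case
\begin{equation}\label{equation: DE}
\E|R_n|=(\pi+o(1))\frac{n}{\log n}.
\end{equation}
Other strategies give self-interacting walks.
Examples are the horizontal-vertical walk~\cite{Chan23} and the balanced excited random walk~\cite{BKS11}, which uses one axis on first visits to a site and the other axis on later visits.

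Benjamini, Kozma, and Schapira~\cite[Section~1]{BKS11} asked how large the player can make the range.
In particular, can it be of size roughly $n$, or at least significantly larger than $n/\log n$?
Some individual strategies have since been analyzed.
Angel, Holmes, and Ram\'irez~\cite{AHR23} proved that the balanced excited random walk has range $o(n)$.
Qin~\cite{Qin26} found the asymptotics of the range for the variant that uses a random axis on later visits.
For uniformly elliptic martingales, Menshikov and Popov~\cite{MP14} gave lower bounds on the range.
We know of no earlier upper bound of order $n/\log n$ that covers all strategies.

Such a bound cannot be proved one site at a time.
By adjusting first one coordinate and then the other, the player can reach any prescribed site within distance $\sqrt n$ by time $n$, with probability bounded away from zero.
We show that the player cannot do this for many sites at once, so the answer to the question is no.

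We also give an explicit deterministic strategy that is optimal up to a constant factor.
Let $h_s(x)$ be the probability that simple random walk from $x$ visits the origin during the time interval $[0,s]$.
For a horizon $n$, the \emph{weight} of the axis $i$ at time $t<n$ is
\begin{equation}\label{equation: axis weight}
w_t(i):=\sum_{z\in R_t}\bigl(h_{n-t-1}(X_t+e_i-z)+h_{n-t-1}(X_t-e_i-z)\bigr).
\end{equation}

\begin{theorem}\label{theorem: player}
There is a constant $C$ such that, for every strategy and every $n\geq 2$,
\[
\E|R_n|\leq \frac{Cn}{\log n},
\qquad\text{and almost surely}\qquad
\limsup_{n\to\infty}\frac{|R_n|\log n}{n}\leq C.
\]
Conversely, the strategy that always selects an axis of minimum weight satisfies $\E|R_n|\geq(\pi+o(1))\,n/\log n$.
\end{theorem}

The upper bound uses only the martingale property.
It needs no ellipticity and no bound on the jumps.
The \emph{sausage} of a path in $\Rb^2$ is the set of points within distance $1$ of the path.

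\begin{theorem}\label{theorem: martingale}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item\label{item: continuous}
Let $Z$ be a continuous martingale in $\Rb^2$ with $Z_0=0$ and $v:=\sup_t\E|Z_t|^2<\infty$.
Then the expected area of its sausage is at most $C(2+v)/\log(2+v)$.
\item\label{item: discrete}
Let $X_0,\ldots,X_n$ be a martingale in $\Zb^2$ with $X_0=0$ and $v:=\E|X_n|^2<\infty$.
Then $\E|R_n|\leq C(2+v)/\log(2+v)$.
\end{enumerate}
\end{theorem}

The proofs have parallels with the method that Chan~\cite{Chan18} used to maximize the escape rate of rotor walk, which builds on an invariant of Holroyd and Propp~\cite[Proposition~13]{HP10}.
In that method a function of the position is balanced against weights attached to the visited sites, and the terms that cannot be computed are arranged to have a known sign.
A martingale version of the invariant appears in~\cite{Chan23}.

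For the lower bound in Theorem~\ref{theorem: player}, the method applies directly.
For the upper bound we use one martingale, given by It\^o's formula, for each triangle in a nested family.
Its fluctuations must be absorbed by the weights, and this forces the occupation measure to become more uneven at every scale.
We bound the total unevenness by a stopping argument modeled on the weak-type inequality for martingale square functions~\cite{Bur66}.

Both parts of Theorem~\ref{theorem: martingale} are sharp up to the constant, by~\eqref{equation: DE} and by Spitzer's asymptotics for the Wiener sausage~\cite{Spi64}.
The theorem also has the following consequences.

\begin{corollary}\label{corollary}
\leavevmode
\begin{enumerate}
\item The path of a continuous local martingale in $\Rb^2$ has zero area almost surely.
\item If a martingale $X$ in $\Zb^2$ with $X_0=0$ has stationary square-integrable increments, then
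\[
\Pb(X_k\neq 0\text{ for all }1\leq k\leq n)=O(1/\log n).
\]
\end{enumerate}
\end{corollary}

The first statement extends L\'evy's theorem for Brownian motion.
The second gives the optimal rate, for martingales, in the recurrence theorem of Conze~\cite{Con99} and Schmidt~\cite{Sch98}.

\section{Proof of Theorem~\ref{theorem: martingale}}\label{section: martingale}

Throughout, $C$ denotes an absolute constant that may change from line to line, and $|Q|$ is the area of a region $Q$.
We use standard facts about continuous martingales from~\cite[Chapters~IV and~V]{RY99}.

For $Z=(Z^1,Z^2)$, write $\qv{Z}:=\qv{Z^1}+\qv{Z^2}$.
For $T\geq 1$, let $r(T)$ be the supremum of
\[
\frac1T\,\E[\text{area of the sausage of }Z]
\]
over all continuous martingales $Z$ in $\Rb^2$, in any filtration, with $Z_0=0$ and $\qv{Z}_\infty\leq T$.
The area is at most $\pi(1+\sup_t|Z_t|)^2$, so Doob's inequality gives
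\begin{equation}\label{equation: crude}
r(T)\leq 10\pi.
\end{equation}
The definition also applies conditionally.
Suppose that a piece of a continuous martingale runs between two stopping times and has quadratic variation at most $T$.
Given the past at the start of the piece, the expected area of its sausage is at most $Tr(T)$.

Our goal is to show that $r(T)\leq C/\log T$.
Fix a large $T$ and a martingale $Z$ as in the definition.
After a time change, and after continuing $Z$ by an independent Brownian motion if necessary, we may assume that $Z$ is indexed by $[0,T]$ and that $\qv{Z}_t=t$.
These operations do not decrease the area of the sausage.

For a Borel set $A$, define the occupation measures
\begin{align*}
\mu^a_t(A)&:=\int_0^t\one_A(Z_s)\,d\qv{Z^a}_s\qquad(a=1,2),\\
\mu^3_t(A)&:=\frac12\int_0^t\one_A(Z_s)\,d\qv{Z^1+Z^2}_s,\\
\mu_t(A)&:=\int_0^t\one_A(Z_s)\,ds.
\end{align*}
Each of them is continuous and nondecreasing in $t$.
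Moreover $0\leq\mu^a_t\leq\mu_t$ for $a=1,2,3$, and $\mu_T(\Rb^2)=T$.

We next define the triangles.
Let $b:=1600$, and let $K$ be the largest integer with $b^{2K}\leq T$.
Let $o$ be a uniform point of $[0,b^K)^2$ that is independent of $Z$ and known at time $0$.
For $0\leq j\leq K$, consider the lines on which one of
\[
y_1,\qquad y_2,\qquad y_1+y_2,\qquad y_1-y_2
\]
belongs to $b^j\Zb$, where $y:=x-o$.
They cut the plane into right isosceles triangles of diameter $b^j$ and area $b^{2j}/4$, which we call the \emph{cells of level $j$}.

Each cell $Q$ of level $j\geq1$ is the union of $b^2$ cells of level $j-1$, its \emph{children}.
We write $Q'\prec Q$ when $Q'$ is a child of $Q$.
Boundary points are assigned so that the cells form nested partitions of the plane.
By Fubini's theorem, almost surely $\mu_T$ gives no mass to the boundaries of cells.

The \emph{core} $Q^\circ$ of a cell $Q$ of level $j\geq1$ consists of the points of $Q$ at distance more than $4b^{j-1}$ from its boundary.
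The rest of $Q$ occupies at most a fraction $16(1+\sqrt2)/b\leq 1/40$ of its area.
Since $o$ is uniform and independent of $Z$, we have for each $j\geq 1$ that
\begin{equation}\label{equation: boundary}
\E\sum_{Q\text{ of level }j}\mu_T(Q\setminus Q^\circ)\leq\frac{T}{40}.
\end{equation}

Our test functions will be built from a spline.
Let $U_1,U_2$ be independent and uniform on $[0,1]$, and put
\[
Y:=U_1(1,1)+U_2(1,-1),\qquad B(x):=\Pb\bigl(x-Y\in[0,1)^2\bigr).
\]
The function $B$ is the Zwart--Powell element~\cite{Zwa73,dBHR93}.
It is of class $C^1$, and its support is an octagon of diameter less than $4$ with center $c:=(3/2,1/2)$.
It is a polynomial of degree at most $2$ on each triangle cut out by the lines $x_1,x_2,x_1\pm x_2\in\Zb$.
Each coordinate of $Y$ is uniform modulo $1$, so
\begin{equation}\label{equation: reproduction}
\begin{split}
\sum_{m\in\Zb^2}B(x-m)&=1,\\
\sum_{m\in\Zb^2}(m+c)B(x-m)&=\E\lfloor x-Y\rfloor+c=x,
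\end{split}
\end{equation}
where the integer part is taken in each coordinate.

Let $Q$ be a cell of level $j\geq1$, let $x_Q$ be its centroid, and put $\ell:=b^{j-1}$.
Define $\psi_Q:\Rb^2\to\Rb^2$ by
\[
\psi_Q(x):=\sum_m\bigl(o+\ell(m+c)-x_Q\bigr)\,B\Bigl(\frac{x-o}{\ell}-m\Bigr).
\]
The sum is over those $m\in\Zb^2$ for which the last factor is supported in the interior of $Q$.
Then $\psi_Q$ is of class $C^1$, vanishes outside $Q$, and satisfies $|\psi_Q|\leq b^j$.
By~\eqref{equation: reproduction}, it equals $x-x_Q$ on the core $Q^\circ$.

The second derivatives of $\psi_Q$ are constant on each child $Q'$ of $Q$.
Using these constant values, define the \emph{weights} of $Q'$ by
\begin{gather*}
w_1(Q'):=\tfrac12(\partial_{12}-\partial_{11})\psi_Q,\qquad
w_2(Q'):=\tfrac12(\partial_{12}-\partial_{22})\psi_Q,\\
w_3(Q'):=-\partial_{12}\psi_Q.
\end{gather*}
For $a=1,2,3$, they satisfy
\begin{equation}\label{equation: weights}
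|w_a(Q')|\leq Cb^{-j},\qquad\sum_{Q'\prec Q}w_a(Q')=0.
\end{equation}
The first bound holds because $b$ is an absolute constant.
For the second, note that $\nabla\psi_Q$ is Lipschitz and compactly supported.
Its derivatives therefore integrate to zero, and the children all have the same area.

Our process, similar in form to the invariant of~\cite{Chan18}, is
\begin{equation}\label{equation: invariant}
M^Q_t:=\psi_Q(Z_t)+\sum_{Q'\prec Q}\sum_{a=1}^3w_a(Q')\,\mu^a_t(Q').
\end{equation}

\begin{proposition}\label{proposition: invariant}
The process $M^Q$ is a martingale, and every stopping time $\tau\leq T$ satisfies
\[
\E|M^Q_\tau-M^Q_0|^2\geq\E\,\mu_\tau(Q^\circ).
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to smooth mollifications of $\psi_Q$.
Their values and gradients converge uniformly.
Their second derivatives are uniformly bounded and converge off the boundaries of cells, which carry no $\mu_T$-mass.
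Hence It\^o's formula also holds for $\psi_Q$.

Since $\qv{Z^1,Z^2}=\frac12\qv{Z^1+Z^2}-\frac12\qv{Z^1}-\frac12\qv{Z^2}$, the second-order term of the formula is minus the double sum in~\eqref{equation: invariant}.
Therefore
\[
M^Q_t-M^Q_0=\int_0^tD\psi_Q(Z_s)\,dZ_s.
\]
The Jacobian matrix $D\psi_Q$ is bounded, and it is the identity on $Q^\circ$.
The inequality follows from the It\^o isometry.
\end{proof}

We stop each of these martingales before the occupation measure becomes too dense.
Let $\lambda>0$ be a threshold, to be chosen below.
A cell $Q$ of level at least $1$ \emph{overflows} at the first time $t\leq T$, if there is one, at which
\[
\mu_t(Q')=\lambda|Q'|\qquad\text{for some }Q'\prec Q.
\]
Let $\tau_Q$ be the first time at which $Q$ or a cell containing $Q$ overflows, and let $\tau_Q:=T$ if there is no such time.
For a cell $Q'$ of level $0$, let $\tau_{Q'}:=\tau_Q$, where $Q'\prec Q$.
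These are stopping times, and $\tau_{Q'}\leq\tau_Q$ whenever $Q'\prec Q$.
Note also that
\begin{equation}\label{equation: overflow}
|Q|\leq\frac{b^2}{\lambda}\,\mu_T(Q)\qquad\text{if $Q$ overflows.}
\end{equation}

Write $\rho^a_t(Q):=\mu^a_t(Q)/|Q|$.
We measure the unevenness of the occupation inside a cell $Q$ of level at least $1$ by
\[
D_Q:=\sum_{a=1}^3\sum_{Q'\prec Q}|Q'|\,\bigl(\rho^a_{\tau_Q}(Q')-\rho^a_{\tau_Q}(Q)\bigr)^2.
\]
Different cells are observed at different times, so the terms $D_Q$ do not come from one orthogonal expansion.
The next proof shows that the resulting errors all have the favorable sign.

\begin{proposition}\label{proposition: sign}
The sum of $D_Q$ over all cells of levels $1,\ldots,K$ is at most $6\lambda T$.
\end{proposition}

\begin{proof}
Let $\Phi(x):=2\lambda x-x^2$, which is nonnegative and increasing on $[0,\lambda]$.
Fix $a$.
Since $\rho^a_{\tau_Q}(Q)$ is the average of $\rho^a_{\tau_Q}(Q')$ over $Q'\prec Q$, the contribution of $a$ to $D_Q$ equals
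\[
|Q|\,\Phi\bigl(\rho^a_{\tau_Q}(Q)\bigr)-\sum_{Q'\prec Q}|Q'|\,\Phi\bigl(\rho^a_{\tau_Q}(Q')\bigr).
\]
For each child we have $0\leq\rho^a_{\tau_{Q'}}(Q')\leq\rho^a_{\tau_Q}(Q')\leq\lambda$.
Hence this contribution is at most
\[
|Q|\,\Phi\bigl(\rho^a_{\tau_Q}(Q)\bigr)-\sum_{Q'\prec Q}|Q'|\,\Phi\bigl(\rho^a_{\tau_{Q'}}(Q')\bigr).
\]
The path meets only finitely many cells, and the sum of these bounds over $Q$ telescopes.
After dropping the terms of level $0$, which are nonpositive, we are left with
\[
\sum_{Q\text{ of level }K}|Q|\,\Phi\bigl(\rho^a_{\tau_Q}(Q)\bigr)
\leq 2\lambda\sum_{Q\text{ of level }K}\mu_T(Q)=2\lambda T.
\]
Summing over the three values of $a$ proves the claim.
\end{proof}

Together, the two propositions give a level at which most of the time is spent in cells that have already been stopped.

\begin{proposition}\label{proposition: level}
There is an absolute constant $\varepsilon>0$ for which the following holds.
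If $\lambda=\varepsilon K$ and $T$ exceeds an absolute constant, then there is a nonrandom level $j$ with $K/2<j\leq K$ and
\[
\E\sum_{Q\text{ of level }j}\mu_{\tau_Q}(Q)\leq\frac{T}{20}.
\]
\end{proposition}

\begin{proof}
Let $Q$ be a cell of level $j\geq1$.
By~\eqref{equation: weights} and the Cauchy--Schwarz inequality,
\begin{align*}
\Bigl|\sum_{Q'\prec Q}\sum_aw_a(Q')\mu^a_{\tau_Q}(Q')\Bigr|
&=\Bigl|\sum_{Q'\prec Q}\sum_aw_a(Q')|Q'|\bigl(\rho^a_{\tau_Q}(Q')-\rho^a_{\tau_Q}(Q)\bigr)\Bigr|\\
&\leq Cb^{-j}|Q|^{1/2}D_Q^{1/2}\leq CD_Q^{1/2}.
\end{align*}
Also $|\psi_Q|\leq b^j\one_Q$.
Proposition~\ref{proposition: invariant} therefore gives
\begin{equation}\label{equation: one cell}
\E\,\mu_{\tau_Q}(Q^\circ)\leq C\,\E D_Q+Cb^{2j}\bigl(\Pb(Z_{\tau_Q}\in Q)+\Pb(Z_0\in Q)\bigr).
\end{equation}

We count the cells of level $j$ with $Z_{\tau_Q}\in Q$.
By~\eqref{equation: overflow}, at most $CT/(\lambda b^{2i})$ cells of level $i$ overflow.
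Each $\tau_Q$ is either $T$ or the overflow time of a cell of level at least $j$.
At any one of these times, $Z$ lies in exactly one cell of level $j$.
The count is therefore at most
\[
1+\sum_{i\geq j}\frac{CT}{\lambda b^{2i}}\leq1+\frac{CT}{\lambda b^{2j}}.
\]

Now sum~\eqref{equation: one cell} over all cells of levels $1,\ldots,K$.
Using this count, Proposition~\ref{proposition: sign}, and $b^{2K}\leq T$, we get
\[
\sum_{j=1}^K\E\sum_{Q\text{ of level }j}\mu_{\tau_Q}(Q^\circ)\leq C_1T\Bigl(\lambda+\frac K\lambda+1\Bigr),
\]
where $C_1$ is an absolute constant that does not depend on $\lambda$.

Take $\varepsilon:=1/(160C_1)$ and $\lambda:=\varepsilon K$.
There are at least $K/2$ levels in $(K/2,K]$.
For one of them, the corresponding term on the left is at most
\[
2C_1T\Bigl(\varepsilon+\frac1{\varepsilon K}+\frac1K\Bigr),
\]
which is at most $T/40$ when $K$ is large.
Adding~\eqref{equation: boundary} proves the claim.
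\end{proof}

The stopped cells have small total area, and the remaining pieces of the path can be handled by induction.

\begin{proposition}\label{proposition: recursion}
We have $r(T)\leq C/\log T$ for all $T\geq2$.
\end{proposition}

\begin{proof}
Let $T$ be large, and take $\lambda$ and $j$ from Proposition~\ref{proposition: level}.
Put $S:=b^j$, so that $T^{1/5}\leq S\leq T^{1/2}$.
Let $u$ be uniform on $[0,S)$, independent of $(Z,o)$ and known at time $0$.
Cut $[0,T]$ into \emph{blocks} at those times $u,u+S,u+2S,\ldots$ that are less than $T$.
The sausage of $Z$ is the union of the sausages of the blocks.
By~\eqref{equation: crude}, the initial block $[0,u]$ contributes at most $CS$ to the expected area.

Call a time $t<T$ \emph{open} if $t<\tau_Q$, where $Q$ is the cell of level $j$ that contains $Z_t$.
The set of open times has Lebesgue measure $\sum_Q\mu_{\tau_Q}(Q)$, where the sum is over the cells of level $j$.
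A block other than the initial one is called \emph{open} if it starts at an open time, and \emph{closed} otherwise.

Averaging over $u$ and applying Proposition~\ref{proposition: level}, we see that the expected number of open blocks is at most $T/(20S)$.
Whether a block is open is known when the block starts.
Hence the open blocks contribute at most
\begin{equation}\label{equation: open}
\frac{T}{20S}\cdot Sr(S)=\frac{T\,r(S)}{20}
\end{equation}
to the expected area.

Every closed block starts inside an overflowing cell of level at least $j$.
The maximal such cells are disjoint, so their total area is at most $b^2T/\lambda$ by~\eqref{equation: overflow}.
Enlarging a cell of level at least $j$ by distance $2S$ multiplies its area by at most $C$.
Let $\Delta$ denote the largest distance that $Z$ reaches during a block from its position at the start of that block.
The sausages of the closed blocks with $\Delta\leq S$ lie in the enlarged cells, so their union has area at most $CT/\lambda$.

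A block with $\Delta>S$ has a sausage of area at most $4\pi\Delta^2\leq4\pi\Delta^4/S^2$.
The Burkholder--Davis--Gundy inequality gives $\E\Delta^4\leq CS^2$ for each block.
There are at most $2T/S$ blocks after the initial one, so those with $\Delta>S$ contribute at most $CT/S$ to the expected area.

Adding these estimates to~\eqref{equation: open} and dividing by $T$, we obtain
\[
\frac1T\,\E[\text{area of the sausage of }Z]
\leq\frac{r(S)}{20}+C\Bigl(\frac1\lambda+\frac ST+\frac1S\Bigr)
\leq\frac{r(S)}{20}+\frac{C}{\log T}.
\]
Let $g(T):=\sup_{2\leq T'\leq T}r(T')\log T'$, which is finite by~\eqref{equation: crude}.
We have $\log T\leq5\log S$, and $Z$ was arbitrary.
Hence there is an absolute constant $T_0$ such that
\[
r(T)\log T\leq\tfrac14\,g(T)+C\qquad\text{for all }T\geq T_0.
\]
Since $g$ is nondecreasing, it follows that $g(T)\leq\max\{g(T_0),\frac14g(T)+C\}$ for all $T\geq 2$.
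Thus $g$ is bounded.
\end{proof}

It remains to remove the deterministic bound on the quadratic variation and to pass to discrete time.

\begin{proof}[Proof of Theorem~\ref{theorem: martingale}]
For part~(\ref{item: continuous}), put $T:=2+v$ and cut the path at the times when $\qv{Z}$ first reaches $T,2T,\ldots$.
Since $\E\qv{Z}_\infty=v$, the expected number of pieces is at most $1+v/T\leq2$.
Given the past, each piece contributes at most $Tr(T)$ to the expected area.
Now apply Proposition~\ref{proposition: recursion}.

For part~(\ref{item: discrete}), let $W$ be a standard one-dimensional Brownian motion.
We may realize $X$ by sampling each $X_i$ from its conditional law given $X_0,\ldots,X_{i-1}$, with $W_i-W_{i-1}$ as the source of randomness.
Define
\[
Z_t:=\E[X_n\mid W_s,\ s\leq t]\qquad(0\leq t\leq n).
\]
This is a martingale in a Brownian filtration, so it has a continuous version.
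Moreover $Z_i=X_i$ for $i=0,\ldots,n$, because $X$ is a martingale.
The open discs of radius $1/2$ around the points of $R_n$ are disjoint and lie in the sausage of $Z$.
Hence $|R_n|$ is at most $4/\pi$ times the area of that sausage, and part~(\ref{item: continuous}) applies.
\end{proof}

\section{Proofs of Theorem~\ref{theorem: player} and Corollary~\ref{corollary}}

\begin{proof}[Proof of Theorem~\ref{theorem: player}]
Under any strategy, $X$ is a martingale with $\E|X_n|^2=n$.
The bound on $\E|R_n|$ thus follows from Theorem~\ref{theorem: martingale}(\ref{item: discrete}).

For the almost sure bound, let $m:=\lceil\sqrt n\,\rceil$, and split the first $m^2$ steps into $m$ blocks of length $m$.
Let $N_i\leq m+1$ be the number of sites visited during the $i$-th block.
By Theorem~\ref{theorem: martingale}(\ref{item: discrete}), the conditional mean of $N_i$ given the earlier blocks is at most $Cm/\log m$.
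Since $|R_n|\leq N_1+\cdots+N_m$, the Azuma--Hoeffding inequality gives
\[
\Pb\Bigl(|R_n|>\frac{Cm^2}{\log m}+n^{4/5}\Bigr)
\leq\exp\Bigl(-\frac{n^{8/5}}{2m(m+1)^2}\Bigr).
\]
The right side is summable in $n$, so the Borel--Cantelli lemma applies.

The lower bound is one step of policy improvement~\cite{How60}, and it parallels the choice of rotors of minimum weight in~\cite{Chan18}.
Put
\[
V_t:=|R_t|+\sum_{z\notin R_t}h_{n-t}(X_t-z)\qquad(0\leq t\leq n).
\]
Then $V_n=|R_n|$, and $V_0$ is the expected range of an $n$-step simple random walk.
Fix $t<n$ and let $H:=\sum_zh_{n-t-1}(z)$.
For $x\neq0$, the value $h_{n-t}(x)$ is the average of $h_{n-t-1}$ over the neighbors of $x$.
By~\eqref{equation: axis weight}, this gives
\[
V_t=|R_t|+H-\tfrac14\bigl(w_t(1)+w_t(2)\bigr).
\]
Since $h_{n-t-1}(0)=1$, we also have
\[
V_{t+1}=|R_t|+\sum_{z\notin R_t}h_{n-t-1}(X_{t+1}-z).
\]
If the player selects the axis $i$, then the conditional mean of $V_{t+1}$ is $|R_t|+H-\frac12w_t(i)$.
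This is at least $V_t$ when $i$ has minimum weight.
Hence $\E|R_n|\geq V_0$, and we conclude by~\eqref{equation: DE}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
For the first statement, translation and localization allow us to assume that $Z_0=0$ and $v:=\sup_t\E|Z_t|^2<\infty$.
Apply Theorem~\ref{theorem: martingale}(\ref{item: continuous}) to $Z/\delta$.
The expected area of the $\delta$-neighborhood of the path is then at most
\[
\frac{C(2\delta^2+v)}{\log(2+v/\delta^2)},
\]
which tends to $0$ as $\delta\to0$.

For the second statement, let $p_n$ be the probability in question.
Counting each site of $R_n$ at its last visit, and using stationarity, we get
\[
\E|R_n|=\sum_{i=0}^n\Pb(X_k\neq X_i\text{ for all }i<k\leq n)\geq(n+1)\,p_n.
\]
Now apply Theorem~\ref{theorem: martingale}(\ref{item: discrete}) with $v=n\,\E|X_1|^2$.
\end{proof}

\section{Open problems}

\begin{enumerate}
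\item Let $r_n$ be the maximum of $\E|R_n|$ over all strategies.
Does $r_n\log n/n$ converge, and if so, is the limit larger than $\pi$?

Theorem~\ref{theorem: player} places all limit points in an interval $[\pi,C]$.
It determines the order of $r_n$, but not the constant or an exactly optimal strategy.

\item How quickly can the player cover the torus $(\Zb/L\Zb)^2$?

Applying Theorem~\ref{theorem: martingale}(\ref{item: discrete}) to the lifted walk, stopped at the cover time, shows that the expected time is at least a constant times $L^2\log L$ under every strategy.
Simple random walk needs time of order $L^2(\log L)^2$~\cite{DPRZ04}.
\end{enumerate}

\begin{thebibliography}{DPRZ04}

\bibitem[AHR23]{AHR23}
O.~Angel, M.~Holmes, and A.~Ram\'irez.
Balanced excited random walk in two dimensions.
\emph{Ann. Probab.} 51, 2023. arXiv:2110.15889.

\bibitem[BKS11]{BKS11}
I.~Benjamini, G.~Kozma, and B.~Schapira.
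A balanced excited random walk.
\emph{C. R. Math. Acad. Sci. Paris} 349, 2011. arXiv:1009.0741.

\bibitem[Bur66]{Bur66}
D.~L. Burkholder.
Martingale transforms.
\emph{Ann. Math. Statist.} 37, 1966.

\bibitem[Cha18]{Chan18}
S.~H. Chan.
A rotor configuration with maximum escape rate.
arXiv:1810.12784, 2018.

\bibitem[Cha23]{Chan23}
S.~H. Chan.
Recurrence of horizontal-vertical walks.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.

\bibitem[Con99]{Con99}
J.-P. Conze.
Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications.
\emph{Ergodic Theory Dynam. Systems} 19, 1999.

\bibitem[dBHR93]{dBHR93}
C.~de~Boor, K.~H\"ollig, and S.~Riemenschneider.
\emph{Box Splines}.
Springer, 1993.

\bibitem[DE51]{DE51}
A.~Dvoretzky and P.~Erd\H{o}s.
Some problems on random walk in space.
In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 1951.

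\bibitem[DPRZ04]{DPRZ04}
A.~Dembo, Y.~Peres, J.~Rosen, and O.~Zeitouni.
Cover times for Brownian motion and random walks in two dimensions.
\emph{Ann. of Math.} 160, 2004.

\bibitem[How60]{How60}
R.~A. Howard.
\emph{Dynamic Programming and Markov Processes}.
MIT Press, 1960.

\bibitem[HP10]{HP10}
A.~E. Holroyd and J.~Propp.
Rotor walks and Markov chains.
In \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520, 2010. arXiv:0904.4507.

\bibitem[MP14]{MP14}
M.~Menshikov and S.~Popov.
On range and local time of many-dimensional submartingales.
\emph{J. Theoret. Probab.} 27, 2014.

\bibitem[Qin26]{Qin26}
S.~Qin.
Recurrence and range of the balanced excited random walk $M(2,1,2)$.
arXiv:2609.30045, 2026.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Third edition, Springer, 1999.

\bibitem[Sch98]{Sch98}
K.~Schmidt.
On joint recurrence.
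\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327, 1998.

\bibitem[Spi64]{Spi64}
F.~Spitzer.
Electrostatic capacity, heat flow, and Brownian motion.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 3, 1964.

\bibitem[Zwa73]{Zwa73}
P.~B. Zwart.
Multivariate splines with nondegenerate partitions.
\emph{SIAM J. Numer. Anal.} 10, 1973.

\end{thebibliography}

\end{document}
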